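\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The half-plane property and complete monotonicity]{The Half-Plane Property and Complete Monotonicity:\\ A Universal Multiplier and Extensions}
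\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a hyperbolic polynomial in $n$ variables with hyperbolicity cone $C$, and let $f:C\to\R$ be homogeneous of degree one. We prove that
\[
 f\hbox{ extends holomorphically to }C+i\R^n\hbox{ with }\Re f\ge0
\]
if and only if $p^{-n}e^{-f}$ is completely monotone on $C$. A single multiplier thus restores, for all $f$ at once, a classical one-variable implication which fails in several variables. The result follows from a positive Laplace representation of $P^{-m}e^{\psi}$, valid for every real zero polynomial $P$ in $m$ variables and every $\psi$ that is holomorphic on the tube and operator convex along lines. No exponent below $(m-1)/2$ has this property. We also obtain a criterion for products of powers of hyperbolic polynomials which allows arbitrarily small exponents and exponents of both signs.
\end{abstract}

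\maketitle

\tableofcontents

\section{Introduction}

We first describe the problem on a cone. Let $p$ be a homogeneous polynomial on $\R^n$ which is hyperbolic with respect to a vector $e$: that is, $p(e)>0$ and $t\mapsto p(v+te)$ has only real zeros for every $v\in\R^n$. The component $C$ of $\{p>0\}$ containing $e$ is a convex cone, and $p$ is hyperbolic with respect to each of its points \cite{Garding1959}. A smooth function $F$ on $C$ is \emph{completely monotone} if
\[
 (-1)^kD_{v_1}\cdots D_{v_k}F\ge0\quad\text{on }C
 \qquad(k\ge0,\ v_1,\ldots,v_k\in C).
\]
By the Bernstein--Hausdorff--Widder--Choquet theorem \cite[Theorem 2.2]{ScottSokal2014}, this holds exactly when $F$ is the Laplace transform of a positive measure on the closed dual cone $C^*$.

Let $f:C\to\R$ satisfy $f(tx)=tf(x)$ for $t>0$. We say that $f$ has the \emph{half-plane property} if it extends to a holomorphic function on $C+i\R^n$ with $\Re f\ge0$. Examples are the quotient $p/D_ep$ and, on the orthant, the effective conductance of a network and the effective conductivity of a composite \cite{GoldenPapanicolaou1985}. These functions are homogeneous analogues in several variables of the complete Bernstein functions. In one variable, $e^{-f}$ is completely monotone for every complete Bernstein function $f$ \cite{SchillingSongVondracek2012}. In two variables this already fails: for $f=x_1x_2/(x_1+x_2)$, the derivative $\partial_1\partial_2e^{-f}$ is negative at $(t,t)$ for small $t$. One may ask whether the failure can be repaired uniformly.

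\medskip
\noindent\textbf{Multiplier problem.} Is there an exponent $\kappa$, independent of $f$, such that $p^{-\kappa}e^{-f}$ is completely monotone for every $f$ with the half-plane property? How must $\kappa$ grow with $n$?
\medskip

The formulation in this generality is ours, but its special cases have a history. Scott and Sokal reduced the study of $(x_0a+b)^{-\kappa}$, for polynomials $a$ and $b$, to that of $a^{-\kappa}e^{-b/a}$, and they determined the admissible exponents for determinants and quadratic forms \cite{ScottSokal2014}. The case $f=0$ is a question of theirs and a conjecture of Micha{\l}ek, Sturmfels, Uhler and Zwiernik \cite[Conjecture 3.5]{MSUZ2016}. Kozhasov, Micha{\l}ek and Sturmfels proved it for elementary symmetric polynomials \cite[Theorem 6.4]{KMS2019}. Wei recently proved it in general, for $\kappa\ge4096n^2$ \cite[Theorem 1.1]{Wei2026}. This is the closest earlier result. Through the Scott--Sokal reduction, it also covers $f=b/p$ when $x_0p+b$ is hyperbolic with respect to every point of $(0,\infty)\times C$. In these results every singularity of $f$ needs its own large exponent in the multiplier, so the multiplier depends on $f$. We show that only the boundary of $C$ needs one.

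\begin{theorem}[Universal multiplier]\label{thm:main}
Let $p$ be a hyperbolic polynomial in $n$ variables with hyperbolicity cone $C$, and let $f:C\to\R$ be positively homogeneous of degree one. The following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ has the half-plane property;
\item $p^{-\kappa}e^{-f}$ is completely monotone on $C$ for some $\kappa\ge0$;
\item $p^{-\kappa}e^{-f}$ is completely monotone on $C$ for every $\kappa\ge n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The growth in $n$ cannot be slower than linear. For the Lorentz form and $\kappa>0$, the function $p^{-\kappa}$ is completely monotone only if $\kappa\ge(n-2)/2$ \cite[Theorem 1.9]{ScottSokal2014}. For $f=0$, Theorem \ref{thm:main} replaces the exponent $4096n^2$ by $n$. Wei's theorem also gives log-concavity and Gaussian estimates for the density, which we do not address.
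\end{remark}

Homogeneity plays no part in the main step of the proof, which takes place on a convex set. We call $(P,K)$ a \emph{real zero pair} in $\R^m$ if $K$ is a nonempty open convex set, $P$ is a real polynomial which is positive on $K$ and vanishes on $\partial K$, and $t\mapsto P(x+tv)$ has only real zeros for all $x\in K$ and $v\in\R^m$. A hyperbolic polynomial and its cone form such a pair. Let $\OC(K)$ be the convex cone of functions $\psi$ which are holomorphic on $K+i\R^m$, real on $K$, and operator convex on every line segment in $K$. The last condition concerns functions of one variable only; it is recalled in \eqref{eq:kraus}.

\begin{theorem}[Positive Laplace representation]\label{thm:laplace}
Let $(P,K)$ be a real zero pair in $\R^m$, let $\psi\in\OC(K)$, and let $\kappa\ge m$. Then there is a positive measure $\mu$ on $\R^m$ such that
\begin{equation}\label{eq:laplace}
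 P(x)^{-\kappa}e^{\psi(x)}=\int_{\R^m}e^{-\ip xy}\dd\mu(y)\qquad(x\in K).
\end{equation}
\end{theorem}

Here a linear exponent is needed for each individual pair with a smooth boundary point, even for a simplex.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $(P,K)$ be a real zero pair in $\R^m$, and suppose that $DP\ne0$ at some point of $\partial K$. If a real number $\kappa$ admits a representation \eqref{eq:laplace} for every $\psi\in\OC(K)$, then $\kappa\ge(m-1)/2$.
\end{proposition}

The best exponent therefore lies between $(m-1)/2$ and $m$. We do not determine it.

Since $\OC(K)$ is a convex cone, one multiplier serves for any number of factors. We give two consequences. The first concerns products of powers of polynomials. For powers of rational functions, Mazzucchelli and Raman showed that hyperbolicity of the denominator is necessary \cite{MazzucchelliRaman2025}. The condition below is sufficient.

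\begin{corollary}[Products with exponents of both signs]\label{cor:products}
Let $p$ and $C$ be as in Theorem \ref{thm:main}. Let $q_1,\ldots,q_L$ be hyperbolic polynomials whose hyperbolicity cones contain $C$, and let $\beta_1,\ldots,\beta_L\in\R$. Suppose that, for all $x\in C$, $v\in\R^n$ and $T>0$,
\begin{equation}\label{eq:counting}
 \sum_{l=1}^L\beta_l\cdot\#\{t\in(0,T]:q_l(x+tv)=0\}\ge0,
\end{equation}
where zeros are counted with multiplicity. Then $p^{-\kappa}q_1^{-\beta_1}\cdots q_L^{-\beta_L}$ is completely monotone on $C$ for every $\kappa\ge n$. In particular, this holds whenever all $\beta_l\ge0$.
\end{corollary}

\begin{corollary}[Operator monotone substitutions]\label{cor:substitution}
Let $f_1,\ldots,f_L$ have the half-plane property on $C$, none being identically zero, and let $g_1,\ldots,g_L$ be operator monotone on $(0,\infty)$. Then $p^{-\kappa}\exp\bigl(-\sum_lg_l(f_l)\bigr)$ is completely monotone on $C$ for every $\kappa\ge n$.
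\end{corollary}

\begin{remark}
For $f=p/D_ep$ and $g(t)=-1/t$ we obtain $p^{-\kappa}\exp(D_ep/p)$. When $p$ is the determinant of a symmetric matrix, this function generates a noncentral Wishart family. Such families thus exist on the dual of every hyperbolicity cone.
\end{remark}

\textbf{Main idea.} Put $F=P^{-\kappa}e^\psi$. We never estimate the inverse Laplace integral of $F$. We show only that it cannot vanish; its sign is then fixed by continuity. The variables are integrated out one at a time, and the induction is carried by the half-line integrals $\int_0^\infty t^kF(x+itv)\dd t$. For $F$ itself, the modulus of such an integral is the length of a straight segment in a Schwarz--Christoffel polygon. If these integrals do not vanish, Rolle's theorem forces their arguments to increase along every chord. The monotonicity says that a certain map between planar domains has positive Jacobian. A winding number then shows that the integrals still do not vanish once one more variable has been removed. Each step uses one power of $t$, and this is where the exponent $m$ comes from.

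The description of a one-variable transform by its boundary argument, and its link with the counting of sign changes, are familiar from Kwa\'snicki's work on bell-shaped functions \cite{Kwasnicki2020}. The identities \eqref{eq:dU} are an integrated form of John's equation for line integrals \cite{John1938}. To show that a period is nonzero by finding a cycle of constant phase is the special Lagrangian point of view \cite{ThomasYau2002}, and a reduction of dimension in that setting appears in \cite{Haiden2020}. We use no theorem from these four papers.

Section \ref{sec:prelim} fixes notation and reduces Theorem \ref{thm:laplace} to smooth data. Section \ref{sec:one} treats half-line integrals in one variable. Section \ref{sec:induction} carries out the induction and proves Theorem \ref{thm:laplace}. Section \ref{sec:cones} derives Theorem \ref{thm:main} and the two corollaries, and Section \ref{sec:lower} proves the lower bound. Section \ref{sec:further} gives an application and lists what remains open.

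\section{Preliminaries and technical tools}\label{sec:prelim}

\subsection{Notation and operator convex functions}
We use the following conventions.
\begin{itemize}[leftmargin=1.7em]
\item $\HH$ is the open upper half-plane, and $T_K=K+i\R^m$ is the tube over $K$.
\item $e_1,e_2,\ldots$ are the standard basis vectors. For a vector $w$, we write $w'$ for $w$ with its first coordinate deleted.
\item $\Arg$ is the principal argument, and $\arg$ denotes a continuous branch.
\item A \emph{chord} of a convex set is its intersection with a line that meets it.
\item A \emph{positive Laplace transform} on $K$ is a function of the form on the right of \eqref{eq:laplace}, with $\mu\ge0$.
\end{itemize}

Let $I$ be an open interval containing $0$. By the theorems of L\"owner and Kraus \cite[Chapter V]{Bhatia1997}, a function $\phi$ is operator convex on $I$ if and only if
\begin{equation}\label{eq:kraus}
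 \phi(\rho)=\phi(0)+\phi'(0)\rho+\int\frac{\rho^2}{1-\lambda\rho}\dd\sigma(\lambda),
\end{equation}
where $\sigma$ is a finite positive measure on $\{0\}\cup\{1/s:s\in\R\setminus I\}$. An equivalent condition is that $(\phi(\rho)-\phi(0))/\rho$ continue analytically from $I$ to $\HH$ with nonnegative imaginary part. Formula \eqref{eq:kraus} extends $\phi$ to $\C_I=(\C\setminus\R)\cup I$, and it gives
\begin{equation}\label{eq:ridge}
 \Re\phi(it)\le\phi(0)\qquad(t\in\R).
\end{equation}

Consider a finite sum
\begin{equation}\label{eq:step}
 \phi(\rho)=-\sum_l\gamma_l\log(1-\rho/s_l),\qquad s_l\in\R\setminus I,\quad\gamma_l\in\R.
\end{equation}
Its \emph{counting function} $N(s)$ is the sum of those $\gamma_l$ for which $s_l$ lies between $0$ and $s$, the point $s$ included. We call $\phi$ a \emph{step exponent} if $N\ge0$ on $\R$.

\begin{lemma}[Step exponents]\label{lem:step}
Every step exponent is operator convex on $I$. If $I$ is bounded, every operator convex function on $I$ which vanishes at $0$ is a limit of step exponents, locally uniformly on $\C_I$.
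\end{lemma}

\begin{proof}
For $s\in\R\setminus I$ put
\[
 k_s(\rho)=\operatorname{sgn}(s)\,\partial_s\log(1-\rho/s)
 =\frac1{|s|^3}\left(s\rho+\frac{\rho^2}{1-\rho/s}\right).
\]
Each $k_s$ is operator convex on $I$, and \eqref{eq:step} equals $\int_{\R\setminus I}N(s)k_s(\rho)\dd s$. This proves the first claim.

Let $I$ be bounded. The limits of step exponents form a closed convex cone. It contains $\pm\rho$, the limits of $-R\log(1\mp\rho/R)$ as $R\to\infty$. It contains each $k_s$: take $N=1/h$ on an interval of length $h$ adjacent to $s$, on the side away from $0$, and let $h\to0$. Hence it contains $\rho^2/(1-\rho/s)$, its limit $\rho^2$, and all the integrals in \eqref{eq:kraus}.
\end{proof}

Let $(P,K)$ be a real zero pair. For $x\in K$ and $v\in\R^m$ there are real numbers $\lambda_l$ with
\begin{equation}\label{eq:factor}
 P(x+\rho v)=P(x)\prod_l(1+\lambda_l\rho),
 \qquad H_x(v):=-D_v^2\log P(x)=\sum_l\lambda_l^2 .
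\end{equation}
In particular, $P$ has no zero in $T_K$. We define its powers by the logarithm which is real on $K$.

\begin{lemma}[Decay in the tube]\label{lem:decay}
Let $F=P^{-\kappa}e^\psi$ with $\kappa\ge0$ and $\psi\in\OC(K)$. Then
\[
 |F(x+i\xi)|\le F(x)\bigl(1+H_x(\xi)\bigr)^{-\kappa/2}\qquad(x\in K,\ \xi\in\R^m).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:factor} with $v=\xi$ and $\rho=i$, the inequality $\prod_l(1+\lambda_l^2)\ge1+\sum_l\lambda_l^2$, and \eqref{eq:ridge} for $\rho\mapsto\psi(x+\rho\xi)$.
\end{proof}

\subsection{Reduction to regular data}

\begin{lemma}[Passage to the limit]\label{lem:limit}
Let $F_\nu$ be a positive Laplace transform on $K_\nu$. Suppose that every compact subset of the open set $K$ lies in $K_\nu$ for large $\nu$, and that $F_\nu\to F<\infty$ pointwise on $K$. Then $F$ is a positive Laplace transform on $K$.
\end{lemma}

\begin{proof}
Let $\mu_\nu$ be the measures and let $x\in K$. For small $\delta>0$, the values $F_\nu(x\pm\delta e_l)$ are bounded for large $\nu$. Hence so are the integrals of $e^{\delta\|y\|_\infty-\ip xy}$ against $\mu_\nu$. A subsequence of $\mu_\nu$ therefore converges vaguely, and along it the integrals of $e^{-\ip xy}$ converge to that of the limit, for every $x\in K$.
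\end{proof}

We call the data $(P,K,\psi,\kappa)$ of Theorem \ref{thm:laplace} \emph{regular} if $\kappa>m$, the set $K$ is bounded, $DP\ne0$ on $\partial K$, and $\psi$ extends holomorphically to a neighborhood of $\overline K$ in $\C^m$.

\begin{proposition}[Reduction]\label{prop:reduction}
It suffices to prove Theorem \ref{thm:laplace} for regular data.
\end{proposition}

\begin{proof}
Assume $0\in K$. By Lemma \ref{lem:limit} we may assume $\kappa>m$. We may also assume that $K$ is bounded: replace $P$ by $(1-|x|^2/R^2)P$ and $K$ by $K\cap\{|x|<R\}$, and let $R\to\infty$.

The homogenization $\tilde P(s,x)$ of $P$ is hyperbolic with respect to $(1,0)$. By Nuij's theorem \cite{Nuij1968}, it is a limit of real forms $\tilde P_\nu$ of the same degree such that $s\mapsto\tilde P_\nu(s,x)$ has real and simple zeros for every $x\ne0$. Let $r(x)$ and $r_\nu(x)$ be the largest zeros of $\tilde P(\cdot,x)$ and $\tilde P_\nu(\cdot,x)$. Then $K=\{r<1\}$. Put $P_\nu=\tilde P_\nu(1,\cdot)$ and $K_\nu=\{r_\nu<1\}$. The set $K_\nu$ is a section of the hyperbolicity cone of $\tilde P_\nu$, so $(P_\nu,K_\nu)$ is a real zero pair. On $\partial K_\nu$, Euler's identity gives $D_xP_\nu(x)=-\partial_s\tilde P_\nu(1,x)\ne0$.

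The functions $r$ and $r_\nu$ are positively homogeneous, and $r_\nu\to r>0$ uniformly on the unit sphere. Fix $0<t<1$. For large $\nu$ we have $\overline{K_\nu}\subset t^{-1}K$, so the data $(P_\nu,K_\nu,\psi(t\,\cdot),\kappa)$ are regular. Apply Lemma \ref{lem:limit} as $\nu\to\infty$, and again as $t\to1$.
\end{proof}

\begin{lemma}[Curvature]\label{lem:curvature}
For regular data, $D_v^2P(x^0)<0$ whenever $x^0\in\partial K$, $v\ne0$ and $D_vP(x^0)=0$. In particular, $\partial K$ contains no segment.
\end{lemma}

\begin{proof}
Suppose $D_v^2P(x^0)\ge0$. Let $x=x^0+\eps u$, where $u$ is the inner normal. Then $P(x)\ge c\eps$, $|D_vP(x)|\le C\eps$ and $D_v^2P(x)\ge-C\eps$. Hence
\[
 \sum_l\lambda_l^2=\left(\frac{D_vP(x)}{P(x)}\right)^2-\frac{D_v^2P(x)}{P(x)}
\]
stays bounded as $\eps\downarrow0$. By \eqref{eq:factor}, $P$ vanishes on the whole line $x^0+\R v$. Since $DP\ne0$ on $\partial K$, the set $\partial K$ is open and closed in $\{P=0\}$. It would contain this line, although it is bounded.
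\end{proof}

\subsection{Partial integrals and their moments}\label{subsec:moments}
Let the data be regular, and put $F=P^{-\kappa}e^\psi$. Every line through $K$ meets $\partial K$, so $H_x$ is positive definite. For $0\le j\le m$, let $K_j\subset\R^j$ be the projection of $K$ to the first $j$ coordinates, and define
\[
 F_j(z)=\frac1{(2\pi)^{m-j}}\int_{\R^{m-j}}F(z,a+i\eta)\dd\eta,
 \qquad z\in K_j+i\R^j,\quad(\Re z,a)\in K .
\]
By Lemma \ref{lem:decay} and Cauchy's estimates, $F$ and its first derivatives at $x+i\xi$ are $O((1+|\xi|)^{-\kappa})$, locally uniformly in $x$. So we may differentiate under the integral. The Cauchy--Riemann equations show that the integral does not depend on $a$. The function $F_j$ is holomorphic and satisfies $F_j(\bar z)=\overline{F_j(z)}$. Both $F_j$ and its first derivatives at $x+i\xi$ are
\begin{equation}\label{eq:Fj-decay}
 O\bigl((1+|\xi|)^{-j-(\kappa-m)}\bigr),
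\end{equation}
locally uniformly in $x\in K_j$. Note that $F_m=F$ and that $F_0$ is a real number.

For $0\le k\le j-1$, $x\in K_j$ and $v\in\R^j\setminus\{0\}$, define the \emph{half-line moments}
\[
 M^j_k(x,v)=\int_0^\infty t^kF_j(x+itv)\dd t .
\]
They converge by \eqref{eq:Fj-decay}. They are continuous, and positively homogeneous of degree $-k-1$ in $v$. Moreover
\begin{equation}\label{eq:symmetry}
 M^j_k(x,-v)=\overline{M^j_k(x,v)},
 \qquad
 \Re M^j_0\bigl((\tilde x,a),e_j\bigr)=\pi F_{j-1}(\tilde x).
\end{equation}
Integration by parts in $t$ gives, for $k\ge1$,
\begin{equation}\label{eq:derivative}
\begin{aligned}
 \partial_bM^j_0(x+bv,v)&=iF_j(x+bv),\\
 \partial_bM^j_k(x+bv,v)&=ik\,M^j_{k-1}(x+bv,v).
\end{aligned}
\end{equation}

\section{Half-line integrals in one variable}\label{sec:one}

The following proposition starts the induction. Apart from the bound in Lemma \ref{lem:decay}, it is the only place where operator convexity enters the proof of Theorem \ref{thm:laplace}.

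\begin{proposition}[Nonvanishing on a line]\label{prop:line}
Let $I=(\rho_-,\rho_+)$ be a bounded interval containing $0$, let $\phi$ be operator convex on $I$, and let $k\ge0$ be an integer with $k+1<\kappa$. Put
\[
 G(\rho)=(1-\rho/\rho_-)^{-\kappa}(1-\rho/\rho_+)^{-\kappa}e^{\phi(\rho)} .
\]
Then $\int_0^\infty t^kG(it)\dd t\ne0$. More precisely, with $\delta=\frac12\min\{-\rho_-,\rho_+\}$,
\begin{equation}\label{eq:line-bound}
 \left|\int_0^\infty t^kG(it)\dd t\right|\ge(\delta/2)^{k+1}\min_{|\rho|\le\delta}|G(\rho)| .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\phi(0)=0$. By Lemma \ref{lem:step}, \eqref{eq:ridge} and dominated convergence, it is enough to prove \eqref{eq:line-bound} when $\phi$ is a step exponent. Then
\[
 G(\rho)=\prod_l(1-\rho/s_l)^{-\gamma_l}
\]
with distinct points $s_l\notin I$, and the counting function of $\log G$ satisfies
\begin{equation}\label{eq:count-kappa}
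 N(s)\ge\kappa\qquad(s\in\R\setminus I).
\end{equation}
In particular, the exponents at $\rho_\pm$ exceed $1$, and $\Gamma=\sum_l\gamma_l\ge2\kappa>k+1$.

\emph{Step 1: the flat polygon.} Let $X$ be $\overline\HH\cup\{\infty\}$ with the points $s_l$ for which $\gamma_l\ge1$ removed. Put
\[
 \Phi(\rho)=\int_0^\rho z^kG(z)\dd z ,
\]
and measure lengths in $X$ by $|d\Phi|$. The function $\Phi$ is continuous on $X$, and the left side of \eqref{eq:line-bound} is $|\Phi(\infty)|$. On $\HH$ it is a local isometry into the plane. Near a boundary point of $X$ it has the form $c_0+c_1\zeta^{A}$ in a holomorphic coordinate $\zeta$ which is real on the real axis. There $X$ is isometric to a flat sector of angle $A\pi$. We have $A=k+1$ at $0$, $A=1-\gamma_l$ at $s_l$, $A=\Gamma-k-1$ at $\infty$, and $A=1$ elsewhere.

The removed points are at infinite distance, so $X$ is a complete, locally compact length space. Hence there is a shortest path from $0$ to $\infty$ \cite[Section 2.5]{BuragoBuragoIvanov2001}. This path is simple, and it is straight inside $\HH$. If it passes through a boundary point, it enters and leaves along rays of the sector which enclose an angle of at least $\pi$.

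The path leaves $0$ along a ray $\arg\Phi=\theta$ with $0\le\theta\le(k+1)\pi$. If $\theta$ were one of the extreme values, the path would run along $I$. It could not leave $I$ at a point with $A=1$, so it would run into $\rho_-$ or $\rho_+$, which is impossible. Thus
\begin{equation}\label{eq:theta-range}
 0<\theta<(k+1)\pi .
\end{equation}
Let $\rho(t)$, $0\le t\le\ell$, be the initial arc of the path up to its first return $s_*$ to $\R\cup\{\infty\}$, parametrized by length. On this arc $\Phi(\rho(t))=te^{i\theta}$.

\emph{Step 2: $s_*=\infty$.} Suppose that $s_*$ is real. The arc arrives along an interior ray of the sector at $s_*$, so this sector has angle greater than $\pi$. Hence $s_*=s_l$ for some $l$ with $\gamma:=\gamma_l<0$. Replacing $\rho$ by $-\bar\rho$ if necessary, we may assume $s_*>0$. Let $\alpha\in(0,\pi)$ be the limit of $\Arg(\rho(t)-s_*)$ as $t\to\ell$.

The arc separates the interval $(0,s_*)$ from $\infty$ in $\overline\HH\cup\{\infty\}$. The rest of the path avoids the arc and ends at $\infty$. So it leaves $s_*$ in a direction $\alpha'$ with $0\le\alpha'\le\alpha$. The angle condition reads $(1-\gamma)(\alpha-\alpha')\ge\pi$, and therefore
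\begin{equation}\label{eq:angle}
 (1-\gamma)\alpha\ge\pi .
\end{equation}

Along the arc,
\begin{equation}\label{eq:phase}
 \theta=k\Arg\rho(t)+\Im\log G(\rho(t))+\arg\dot\rho(t),
\end{equation}
where the branch $\arg\dot\rho$ starts at $\theta/(k+1)\in(0,\pi)$. We find its final value by Hopf's secant argument \cite{Hopf1935}. The arc is simple, and its unit tangent extends continuously to both ends. So the direction of $\rho(t')-\rho(t)$ extends continuously to the triangle $0\le t\le t'\le\ell$. It has a continuous argument there which equals $\arg\dot\rho$ on the diagonal. Along the edge $t=0$, this argument stays in $(0,\pi)$ and tends to $0$ at $(0,\ell)$. Along the edge $t'=\ell$, it then stays in $(-\pi,0)$. Hence $\arg\dot\rho(t)\to\alpha-\pi$ as $t\to\ell$.

In the same limit, $\Arg\rho(t)\to0$ and $\Im\log G(\rho(t))\to\pi N(s_*)-\gamma\alpha$. Now \eqref{eq:phase}, \eqref{eq:angle} and \eqref{eq:count-kappa} give
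\[
 \theta=\pi N(s_*)+(1-\gamma)\alpha-\pi\ge\pi\kappa>(k+1)\pi ,
\]
contrary to \eqref{eq:theta-range}.

\emph{Step 3: conclusion.} Since $s_*=\infty$, we have $|\Phi(\infty)|=\ell$. The path crosses the annulus $\delta/2\le|\rho|\le\delta$, and this part alone is at least as long as the right side of \eqref{eq:line-bound}.
\end{proof}

\begin{remark}
If all $\gamma_l$ are positive, the boundary has no reflex vertex other than $0$ and $\infty$, and Step 2 is immediate. A general operator convex function produces reflex vertices. By \eqref{eq:count-kappa}, the argument of $G$ is already too large at each of them for the shortest path to pass there.
\end{remark}

\section{The induction on the number of variables}\label{sec:induction}

In this section the data are regular. We prove the following statement for $j=m,m-1,\ldots,0$.
\begin{quote}
$(\mathrm S_j)$\quad The function $F_j$ has no zero on $K_j$, and $M^j_k$ has no zero on $K_j\times(\R^j\setminus\{0\})$ for $0\le k\le j-1$.
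\end{quote}
The step from $j$ to $j-1$ has three ingredients: the behavior of the moments near $\partial K_j$, a monotonicity property along chords, and a winding number.

\subsection{The boundary layer and its limiting profile}
Fix $1\le j\le m$, and put $\kappa_j=\kappa-(m-j)/2$, so that $\kappa_j>j$. For $0\le k\le j-1$ and $w\in\R^j\setminus\{0\}$, define
\[
 W_k(w)=\int_0^\infty t^k\bigl(1+itw_1+t^2|w'|^2\bigr)^{-\kappa_j}\dd t .
\]
This function is continuous and positively homogeneous.

\begin{lemma}[The profile]\label{lem:profile}
The function $W_k$ has no zero, and it has a continuous argument $\vartheta_k$ with the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\vartheta_k(-w)=-\vartheta_k(w)$, and $\vartheta_k(ce_1)=-(k+1)\pi/2$ for $c>0$;
\item where $w'\ne0$, $\vartheta_k$ is a decreasing function of $s=w_1/|w'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
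A rotation of the contour gives $W_k(\pm e_1)=(\mp i)^{k+1}B(k+1,\kappa_j-k-1)$, where $B$ is the beta function. Now let $|w'|=1$ and $Q=1+ist+t^2$. Shifting the contour by $-is/2$, through a region where $\Re Q\ge1$, gives
\[
 2\Re W_0=\int_\R Q^{-\kappa_j}\dd t=\int_\R(1+s^2/4+t^2)^{-\kappa_j}\dd t>0 .
\]
Integrating the derivative of $t^kQ^{1-\kappa_j}$ over $(0,\infty)$ gives, for $k\le j-2$,
\[
 (2\kappa_j-k-2)W_{k+1}=kW_{k-1}-is(\kappa_j-k-1)W_k ,
\]
where $kW_{k-1}$ stands for $1$ if $k=0$. By induction, $W_k\ne0$ and $\Re(W_{k+1}/W_k)>0$. Hence
\[
 \vartheta_k=\Arg W_0+\sum_{l=1}^k\Arg(W_l/W_{l-1})
\]
is a continuous argument on all of $\R^j\setminus\{0\}$, each term lying in $[-\pi/2,\pi/2]$. It satisfies (a).

For $-1<b<1$, the integral $m_k(b)=\int_0^\infty t^k(1-(b+it)^2)^{-\kappa_j}\dd t$ is a positive multiple of $W_k$ at $s=-2b/\sqrt{1-b^2}$. As in \eqref{eq:derivative}, $m_0'=i(1-b^2)^{-\kappa_j}$ and $m_k'=ik\,m_{k-1}$. The inequalities just proved give $\Im(m_k'/m_k)>0$. Since $s$ decreases through $\R$ as $b$ increases, (b) follows.
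\end{proof}

A vector $u\in\R^j$ is \emph{inward} at $x^0\in\partial K_j$ if $x^0+\eps u\in K_j$ for all small $\eps>0$.

\begin{proposition}[Boundary limit]\label{prop:boundary}
Let $u$ be inward at $x^0\in\partial K_j$. For $x\in K_j$ near $x^0$ there are a number $c_x>0$ and an invertible linear map $B_x$ of $\R^j$, with $B_xe_1$ a positive multiple of $u$, such that
\[
 \sup_{|w|=1}\bigl|c_x^{-1}M^j_k(x,B_xw)-W_k(w)\bigr|\longrightarrow0
 \qquad(x\to x^0,\ 0\le k\le j-1).
\]
\end{proposition}

\begin{proof}
Let $V=\{0\}\times\R^{m-j}$. The fiber of $\overline K$ over $x^0$ is a convex subset of $\partial K$. By Lemma \ref{lem:curvature} it is a single point $\hat x^0$. A supporting hyperplane of $K_j$ at $x^0$ lifts to one of $K$ at $\hat x^0$. Hence $DP(\hat x^0)$ vanishes on $V$ and is positive on $\hat u=(u,0)$.

For $x\in K_j$, let $\hat x$ maximize $P$ on the fiber of $K$ over $x$. Then the linear form $L=DP(\hat x)$ vanishes on $V$. As $x\to x^0$, we have $\hat x\to\hat x^0$ and $\eps:=P(\hat x)\to0$. By Lemma \ref{lem:curvature}, the form $-\frac12D^2P(\hat x)$ is uniformly positive definite on $\ker L$ for $x$ near $x^0$. Choose a basis $u_2,\ldots,u_m$ of $\ker L$ which is orthonormal for this form and whose last $m-j$ vectors span $V$. Put
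\[
 Az=\frac{\eps z_1}{L(\hat u)}\,\hat u+\sqrt\eps\sum_{l=2}^mz_lu_l .
\]
Taylor's formula gives, coefficient by coefficient,
\[
 \eps^{-1}P(\hat x+Az)=1+z_1-\sum_{l=2}^mz_l^2+O(\sqrt\eps).
\]
Since $\psi$ is holomorphic near $\overline K$, it follows that
\[
 \frac{F(\hat x+iA\xi)}{F(\hat x)}\longrightarrow\bigl(1+i\xi_1+|\xi'|^2\bigr)^{-\kappa},
\]
locally uniformly in $\xi\in\R^m$. Also, the quadratic form $H_{\hat x}(A\xi)$ tends to $\xi_1^2+2|\xi'|^2$. By Lemma \ref{lem:decay}, the quotient on the left is eventually bounded by $(1+|\xi|^2/2)^{-\kappa/2}$.

The map $A$ is invertible and preserves $V$. Let $B_x$ be the map it induces on $\R^j=\R^m/V$. A change of variables in $V$ gives
\[
 M^j_k(x,B_xw)=\frac{|\det A|_V|}{(2\pi)^{m-j}}\int_0^\infty\!\!\int_{\R^{m-j}}t^kF\bigl(\hat x+iA(tw,\eta)\bigr)\dd\eta\dd t .
\]
Because $k+1+m-j\le m<\kappa$, dominated convergence applies after division by $F(\hat x)$, uniformly for $|w|=1$. Finally, for $\Re c>0$, the integral $\int_{\R^{m-j}}(c+|\eta|^2)^{-\kappa}\dd\eta$ is a fixed positive multiple of $c^{-\kappa_j}$.
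\end{proof}

\begin{lemma}[A global argument]\label{lem:argument}
Assume $(\mathrm S_j)$ with $j\ge2$, and let $0\le k\le j-1$. Then $M^j_k$ has a continuous argument $\theta_k$ on $K_j\times(\R^j\setminus\{0\})$ such that, for all $x^0$ and $u$ as in Proposition \ref{prop:boundary},
\begin{equation}\label{eq:theta-limit}
 \sup_{v\ne0}\bigl|\theta_k(x,v)-\vartheta_k(B_x^{-1}v)\bigr|\longrightarrow0\qquad(x\to x^0).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:profile}, Proposition \ref{prop:boundary} and homogeneity,
\[
 \frac{M^j_k(x,v)}{c_xW_k(B_x^{-1}v)}\longrightarrow1\qquad(x\to x^0),
\]
uniformly in $v\ne0$. So $M^j_k(x,\cdot)$ has a continuous argument for $x$ near $x^0$. Since $K_j$ is convex, $M^j_k$ has a continuous argument $\theta_k$ on the whole product.

The set $\R^j\setminus\{0\}$ is connected. By \eqref{eq:symmetry}, the sum $\theta_k(x,v)+\theta_k(x,-v)$ is therefore a constant. For $x$ near $x^0$, we have $\theta_k(x,v)=\vartheta_k(B_x^{-1}v)+2\pi l+o(1)$ with an integer $l$ independent of $v$. As $\vartheta_k$ is odd, the constant equals $4\pi l$. Thus $l$ does not depend on $x$, $x^0$ or $u$. Replace $\theta_k$ by $\theta_k-2\pi l$.
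\end{proof}

\subsection{Monotonicity along chords}

\begin{proposition}[Consecutive moments]\label{prop:acute}
Assume $(\mathrm S_j)$, and let $1\le k\le j-1$. Then
\[
 \Re\bigl(M^j_k\,\overline{M^j_{k-1}}\bigr)>0\qquad\text{on }K_j\times(\R^j\setminus\{0\}).
\]
\end{proposition}

\begin{proof}
Fix $x$ and $v$. On the interval $\{b:x+bv\in K_j\}$, put
\[
 \Psi(b)=i^{k+1}M^j_k(x+bv,v),\qquad\Theta(b)=\theta_k(x+bv,v)+(k+1)\pi/2 .
\]
Then $\Theta$ is a continuous argument of $\Psi$. The vector $v$ is inward at the left end of the chord, and $-v$ is inward at the right end. By \eqref{eq:theta-limit} and Lemma \ref{lem:profile}(a), $\Theta$ tends to $0$ at the left end and to $(k+1)\pi$ at the right end. By \eqref{eq:derivative},
\[
 \Psi^{(k+1)}(b)=(-1)^{k+1}k!\,F_j(x+bv),
\]
which is real and nowhere zero.

For $0\le\alpha<\pi$, let $g_\alpha=\Im(e^{-i\alpha}\Psi)=|\Psi|\sin(\Theta-\alpha)$. We claim that every zero of $g_\alpha$ is simple. If $\alpha\ne0$, then $g_\alpha^{(k+1)}$ has no zero. By Rolle's theorem, $g_\alpha$ has at most $k+1$ zeros counted with multiplicity. It has at least $k+1$ distinct zeros, because $\Theta$ takes the values $\alpha,\alpha+\pi,\ldots,\alpha+k\pi$. If $\alpha=0$, then $g_0$ is a polynomial of degree at most $k$. It is not identically zero, since $\Theta$ is not constant. It has at least $k$ distinct zeros, because $\Theta$ takes the values $\pi,\ldots,k\pi$. This proves the claim.

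Every point $b$ is a zero of some $g_\alpha$, and there $g_\alpha'=\pm|\Psi|\Theta'$. So $\Theta'$ has no zero, and the limits at the two ends show that $\Theta'>0$. By \eqref{eq:derivative}, $\Theta'=k\Re(M^j_{k-1}/M^j_k)$.
\end{proof}

\subsection{Removing one variable}

\begin{lemma}[A turning estimate]\label{lem:turning}
Let $\gamma:[t_0,t_1]\to\C\setminus\{0\}$ be a $C^1$ curve with $\gamma'\ne0$. Suppose that $\tau=\arg\gamma'$ satisfies $\tau(t')>\tau(t)-\pi/2$ whenever $t<t'$. If $\delta=\arg(\gamma'/\gamma)$ satisfies $\delta(t_0)>-\pi/4$, then $\delta(t_1)>-3\pi/4$.
\end{lemma}

\begin{proof}
Otherwise there are $t<t'$ with $\delta(t)=-\pi/4$, $\delta(t')=-3\pi/4$, and $\delta$ between these two values on $[t,t']$. On this interval $(\arg\gamma)'=|\gamma'/\gamma|\sin\delta<0$. Hence $\tau(t')-\tau(t)\le\delta(t')-\delta(t)=-\pi/2$, a contradiction.
\end{proof}

\begin{proposition}[Descent]\label{prop:descent}
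For $1\le j\le m$, $(\mathrm S_j)$ implies $(\mathrm S_{j-1})$.
\end{proposition}

\begin{proof}
Fix $x\in K_{j-1}$, and let $(a_-,a_+)=\{a:(x,a)\in K_j\}$. The vector $e_j$ is inward at $(x,a_-)$, and $-e_j$ is inward at $(x,a_+)$.

\emph{Step 1: $F_{j-1}(x)\ne0$.} We have $W_0(\pm e_1)=\mp i/(\kappa_j-1)$. By Proposition \ref{prop:boundary}, $\Im M^j_0((x,a),e_j)$ is negative near $a_-$ and positive near $a_+$. So it vanishes at some $a$. At that point the real part is nonzero by $(\mathrm S_j)$, and it equals $\pi F_{j-1}(x)$ by \eqref{eq:symmetry}. This completes the proof if $j=1$.

\emph{Step 2: a planar map.} Let $j\ge2$, $0\le r\le j-2$ and $v\in\R^{j-1}\setminus\{0\}$. For $a_-<a<a_+$ and $\omega\in\R$, integrate over a wedge:
\[
 U(a,\omega)=\int_0^\infty t^r\int_{-\infty}^{\omega t}F_j(x+itv,a+i\eta)\dd\eta\dd t .
\]
By \eqref{eq:Fj-decay}, the integral converges absolutely and $U$ is of class $C^1$. Since $\partial_aF_j=-i\partial_\eta F_j$,
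\begin{equation}\label{eq:dU}
 U_a=-iM^j_r\bigl((x,a),(v,\omega)\bigr),\qquad
 U_\omega=M^j_{r+1}\bigl((x,a),(v,\omega)\bigr).
\end{equation}
The Jacobian of $U$ with respect to $(a,\omega)$ is
\[
 \Im(\overline{U_a}U_\omega)=\Re\bigl(\overline{M^j_r}M^j_{r+1}\bigr),
\]
and it is positive by Proposition \ref{prop:acute}. So the zeros of $U$ are isolated, and each has index $+1$. Moreover
\[
 U(a,-\infty)=0,\qquad U(a,+\infty)=2\pi M^{j-1}_r(x,v).
\]

Assume, for a contradiction, that $M^{j-1}_r(x,v)=0$. We shall find a rectangle $[a_1,a_2]\times[-\Omega,\Omega]$ around which $U$ has negative winding number.

\emph{Step 3: the vertical sides.} Use Proposition \ref{prop:boundary} at $(x,a_+)$ with $u=-e_j$. For $a$ near $a_+$,
\[
 B_{(x,a)}^{-1}(v,\omega)=w^0-c\,\omega e_1,
\]
where $c>0$ and $w^0$ do not depend on $\omega$. Here $(w^0)'\ne0$, since $(v,0)$ is not parallel to $e_j$. By Lemma \ref{lem:profile}(b), $\vartheta_{r+1}(w^0-c\,\omega e_1)$ increases with $\omega$. By \eqref{eq:theta-limit} and \eqref{eq:dU}, if $a_2$ is close enough to $a_+$, then $\arg U_\omega(a_2,\cdot)$ never decreases by as much as $\pi/2$. In the same way, if $a_1$ is close enough to $a_-$, then $\arg U_\omega(a_1,\cdot)$ never increases by as much as $\pi/2$. Since $U$ has only countably many zeros, we can fix such $a_1<a_2$ so that $U$ has no zero on the lines $a=a_1$ and $a=a_2$.

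\emph{Step 4: the horizontal sides.} By homogeneity and continuity,
\[
 U_\omega(a,\omega)=|\omega|^{-r-2}\bigl(M^j_{r+1}((x,a),\pm e_j)+o(1)\bigr)\qquad(\omega\to\pm\infty),
\]
uniformly for $a\in[a_1,a_2]$. The leading coefficient is nonzero by $(\mathrm S_j)$. By our assumption, $U$ vanishes at both $\omega=\pm\infty$. Integrating from these two ends, we find that $R=U_\omega/U$ satisfies
\[
 \Omega R(a,-\Omega)\longrightarrow r+1,\qquad\Omega R(a,\Omega)\longrightarrow-(r+1)\qquad(\Omega\to\infty),
\]
uniformly in $a\in[a_1,a_2]$. Fix $\Omega$ so large that $U\ne0$ on both horizontal sides, $|\Arg R|<\pi/4$ on the bottom side, and $|\Arg(-R)|<\pi/4$ on the top side.

\emph{Step 5: the winding number.} Continue $\arg R$ upward along the side $a=a_l$, starting from its principal value. It ends within $\pi/4$ of an odd multiple $\delta_l$ of $\pi$. Lemma \ref{lem:turning}, applied to $U(a_2,\cdot)$, gives $\delta_2\ge\pi$. Applied to the complex conjugate of $U(a_1,\cdot)$, it gives $\delta_1\le-\pi$. So the winding number of $R$ around the positively oriented rectangle is $(\delta_2-\delta_1)/2\pi\ge1$.

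The function $U_\omega$ has no zero in the rectangle, so its winding number is $0$. Hence the winding number of $U$ is at most $-1$. But it equals the sum of the indices of the zeros of $U$ inside, which is nonnegative. This contradiction shows that $M^{j-1}_r(x,v)\ne0$.
\end{proof}

\subsection{Proof of the Laplace representation}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
By Proposition \ref{prop:reduction}, assume that the data are regular. Let $x\in K$ and $v\ne0$, and put $(\rho_-,\rho_+)=\{\rho:x+\rho v\in K\}$. Both endpoints are zeros of $P(x+\rho v)$. The remaining factors in \eqref{eq:factor} contribute a step exponent to $\log F$. So $\rho\mapsto F(x+\rho v)$ has the form required in Proposition \ref{prop:line}, and $k+1\le m<\kappa$ for $k\le m-1$. This proves $(\mathrm S_m)$. By Proposition \ref{prop:descent}, $F_0\ne0$.

For $y\in\R^m$, the data remain regular when $\psi$ is replaced by $\psi+\ip{\cdot}y$. Hence
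\[
 q(y)=\frac1{(2\pi)^m}\int_{\R^m}F(x+i\xi)e^{\ip{x+i\xi}y}\dd\xi
\]
is real, nonzero and independent of $x\in K$. It is continuous in $y$, so it has constant sign. For every $x\in K$ we have $|q(y)|\le C_xe^{\ip xy}$. Using this bound at the points $x\pm\delta e_l$, we see that $q(y)e^{-\ip xy}$ is integrable. Fourier inversion gives
\[
 F(x)=\int_{\R^m}e^{-\ip xy}q(y)\dd y\qquad(x\in K).
\]
Since $F>0$, the sign of $q$ is positive.
\end{proof}

\section{The half-plane property and products of powers}\label{sec:cones}

We now return to a hyperbolic polynomial $p$ of degree $d$ in $n$ variables, with cone $C$.

\begin{lemma}[From Laplace transforms to complete monotonicity]\label{lem:support}
Let $\psi\in\OC(C)$ and $\kappa\ge n$. If $t\mapsto e^{\psi(x+tu)}$ grows at most polynomially as $t\to+\infty$ for all $x,u\in C$, then $p^{-\kappa}e^\psi$ is completely monotone on $C$.
\end{lemma}

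\begin{proof}
Let $\mu$ be the measure given by Theorem \ref{thm:laplace}. If its support contained a point outside $C^*$, then $\mu$ would charge $\{y:\ip uy<-\delta\}$ for some $u\in C$ and $\delta>0$. The function $p^{-\kappa}e^\psi$ would then grow exponentially along $x+tu$. Hence $\mu$ is carried by $C^*$.
\end{proof}

\begin{lemma}[Operator concavity along lines]\label{lem:concave}
If $f$ has the half-plane property on $C$, then $-f\in\OC(C)$.
\end{lemma}

\begin{proof}
By the identity theorem, $f(tz)=tf(z)$ on $T_C$ for $t>0$. Fix $x\in C$ and $v\in\R^n$. Put $g(\rho)=f(x+\rho v)$ and $I=\{\rho\in\R:x+\rho v\in C\}$. For $\rho\in\HH$, the point $iv+ix/\rho$ lies in $T_C$. So
\[
 h(\rho)=if(iv+ix/\rho)
\]
is holomorphic on $\HH$, with $\Im h\ge0$. By homogeneity, $h(\rho)=-g(\rho)/\rho$ on the positive imaginary axis, and hence wherever both sides are defined.

Thus $h$ continues across $I\setminus\{0\}$ with real values, and its principal part at $0$ is $-g(0)/\rho$. The measure in the Nevanlinna representation of $h$ therefore restricts on $I$ to the mass $g(0)$ at $0$. After this mass is removed,
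\[
 h(\rho)+\frac{g(0)}\rho=-\frac{g(\rho)-g(0)}\rho
\]
still has nonnegative imaginary part on $\HH$. So $-g$ is operator convex on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). Then $f\ge0$ on $C$, and Lemmas \ref{lem:support} and \ref{lem:concave} give (iii). Clearly (iii) implies (ii).

Assume (ii), and put $F=p^{-\kappa}e^{-f}$. We adapt the argument which Scott and Sokal use for polynomials \cite[Section 2]{ScottSokal2014}. As a positive Laplace transform, $F$ extends holomorphically to $T_C$, with $|F(z)|\le F(\Re z)$. For $t>0$, the function
\[
 E_t(z)=t^{d\kappa}p(z)^\kappa F(tz)
\]
is holomorphic on $T_C$ and equals $e^{-tf}$ on $C$. Hence $E_1=E_{1/N}^N$ for every positive integer $N$. A zero of $E_1$ would have infinite order, so $E_1$ has no zero. Since $T_C$ is convex, $f=-\log E_1$ extends holomorphically to $T_C$, and $E_t=e^{-tf}$ there. The function $F$ is nonincreasing along rays of $C$. For $t\ge1$ this gives
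\[
 e^{-t\Re f(z)}\le t^{d\kappa}|p(z)|^\kappa F(\Re z).
\]
Letting $t\to\infty$ shows that $\Re f(z)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:products}]
Each $q_l$ is zero-free on $T_C$, so $\psi=-\sum_l\beta_l\log q_l$ is holomorphic there. By \eqref{eq:factor}, the function $\psi(x+\rho v)-\psi(x)$ has the form \eqref{eq:step}. Condition \eqref{eq:counting}, for $v$ and $-v$, says that it is a step exponent. Hence $\psi\in\OC(C)$ by Lemma \ref{lem:step}, and Lemma \ref{lem:support} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:substitution}]
By the minimum principle, $\Re f_l>0$ on $T_C$. An operator monotone function on $(0,\infty)$ is operator concave and extends holomorphically to $\C\setminus(-\infty,0]$ \cite[Chapter V]{Bhatia1997}. So $g_l(f_l)$ is holomorphic on $T_C$. On each segment, $f_l$ is operator concave by Lemma \ref{lem:concave}. Composition with the operator monotone and operator concave function $g_l$ preserves this property. Hence $\psi=-\sum_lg_l(f_l)$ lies in $\OC(C)$. Concavity and homogeneity give $f_l(x+tu)\ge f_l(x)$ for $u\in C$ and $t\ge0$. So $e^\psi$ is bounded along such rays, and Lemma \ref{lem:support} applies.
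\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Choose affine coordinates in which the given boundary point is $0$ and $P(x)=x_1+O(|x|^2)$. Then $K\subset\{x_1>0\}$, and every compact subset of this half-space lies in $\eps^{-1}K$ for small $\eps>0$. Put
\[
 \psi_\eps(x)=\frac{x_2^2+\cdots+x_m^2}{\eps x_1}.
\]
On a line, $\psi_\eps$ is either a convex quadratic, or an affine function plus a nonnegative multiple of $1/x_1$. Hence $\psi_\eps\in\OC(K)$. As $\eps\downarrow0$,
\[
 \eps^\kappa P(\eps x)^{-\kappa}e^{\psi_\eps(\eps x)}\longrightarrow G_\kappa(x):=x_1^{-\kappa}e^{|x'|^2/x_1}.
\]
By the hypothesis and Lemma \ref{lem:limit}, $G_\kappa$ is the Laplace transform of a positive measure on the half-space $x_1>0$.

The operator $\mathcal D=-\partial_1-\frac14\sum_{l\ge2}\partial_l^2$ multiplies this measure by the real polynomial $y_1-|y'|^2/4$. The Cauchy--Schwarz inequality therefore gives
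\[
 (\mathcal DG_\kappa)^2\le G_\kappa\,\mathcal D^2G_\kappa .
\]
Put $\gamma=\kappa-(m-1)/2$. Direct differentiation gives $\mathcal DG_\kappa=\gamma G_{\kappa+1}$, and so $\mathcal D^2G_\kappa=\gamma(\gamma+1)G_{\kappa+2}$. Since $G_{\kappa+1}^2=G_\kappa G_{\kappa+2}$, we obtain $\gamma^2\le\gamma(\gamma+1)$. Hence $\gamma\ge0$.
\end{proof}

\section{Further questions and applications}\label{sec:further}

We close with an application to power series and three questions which this paper leaves open.

Let $q$ be a homogeneous polynomial in $n$ variables which is positive on the orthant and has no zero when all variables have positive real part. Apply Corollary \ref{cor:products} with $p=x_1\cdots x_n$, and expand at $(1,\ldots,1)$. For every $\beta\ge0$, all Taylor coefficients of
\begin{equation}\label{eq:cesaro}
 \frac{q(1-z_1,\ldots,1-z_n)^{-\beta}}{(1-z_1)^n\cdots(1-z_n)^n}
\end{equation}
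are nonnegative. In other words, summing the coefficients of $q(1-z)^{-\beta}$ $n$ times in each index makes them nonnegative, whatever the degree of $q$ and the value of $\beta$. Without summation they can be negative \cite{ScottSokal2014}.

The main open point is the gap between Theorem \ref{thm:laplace} and Proposition \ref{prop:lower}.

\begin{question}
Does Theorem \ref{thm:laplace} hold for every $\kappa\ge(m-1)/2$?
\end{question}

In Proposition \ref{prop:boundary}, integrating out a variable lowers the order of the boundary singularity by only $1/2$. The induction, however, uses one moment for each variable. An affirmative answer would have to avoid this loss.

The functions used for the lower bound do not come from the half-plane property. For a particular cone, Theorem \ref{thm:main} may therefore hold with a much smaller exponent.

\begin{question}
For $p=x_1\cdots x_n$, can the exponent $n$ in Theorem \ref{thm:main} and in \eqref{eq:cesaro} be replaced by an absolute constant?
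\end{question}

Finally, our bound depends on $p$ only through the number of variables. Scott and Sokal conjectured that, for the elementary symmetric polynomial $E_{r,n}$, the power $E_{r,n}^{-\kappa}$ is completely monotone as soon as $\kappa\ge(n-r)/2$ \cite[Conjecture 1.11]{ScottSokal2014}. Nothing proved here reaches that exponent.

\begin{question}
Which invariant of $p$ and $f$ determines the least $\kappa_0$ such that $p^{-\kappa}e^{-f}$ is completely monotone for all $\kappa\ge\kappa_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bhatia1997}
R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{BuragoBuragoIvanov2001}
D.~Burago, Y.~Burago and S.~Ivanov, \emph{A Course in Metric Geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{Garding1959}
L.~G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

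\bibitem{GoldenPapanicolaou1985}
K.~Golden and G.~Papanicolaou, \emph{Bounds for effective parameters of multicomponent media by analytic continuation}, J. Statist. Phys. \textbf{40} (1985), 655--667.

\bibitem{Haiden2020}
F.~Haiden, \emph{An extension of the Siegel space of complex abelian varieties and conjectures on stability structures}, Manuscripta Math. \textbf{163} (2020).

\bibitem{Hopf1935}
H.~Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem{John1938}
F.~John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. \textbf{4} (1938), 300--322.

\bibitem{KMS2019}
K.~Kozhasov, M.~Micha{\l}ek and B.~Sturmfels, \emph{Positivity certificates via integral representations}, arXiv:1908.04191.

\bibitem{Kwasnicki2020}
M.~Kwa\'snicki, \emph{A new class of bell-shaped functions}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2255--2280.

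\bibitem{MazzucchelliRaman2025}
E.~Mazzucchelli and P.~Raman, \emph{Canonical forms as dual volumes}, arXiv:2509.02239.

\bibitem{MSUZ2016}
M.~Micha{\l}ek, B.~Sturmfels, C.~Uhler and P.~Zwiernik, \emph{Exponential varieties}, Proc. Lond. Math. Soc. (3) \textbf{112} (2016), 27--56.

\bibitem{Nuij1968}
W.~Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. \textbf{23} (1968), 69--72.

\bibitem{SchillingSongVondracek2012}
R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, second edition, De Gruyter, 2012.

\bibitem{ScottSokal2014}
A.~D. Scott and A.~D. Sokal, \emph{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math. \textbf{213} (2014), 323--392.

\bibitem{ThomasYau2002}
R.~P. Thomas and S.-T. Yau, \emph{Special Lagrangians, stable bundles and mean curvature flow}, Comm. Anal. Geom. \textbf{10} (2002), 1075--1113.

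\bibitem{Wei2026}
D.~Wei, \emph{Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity}, arXiv:2609.31592.

\end{thebibliography}

\end{document}
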